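# Spectral projections of perturbed oscillators: sharp asymptotics, prescribed growth, and a bounded counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mityagin, Siegl and Viola found the leading term of $\log\|P_k\|$ for a family of perturbed Schrödinger operators whose spectral projections $P_k$ grow subexponentially. We sharpen their theorem to asymptotics for $\|P_k\|$ itself. We then show that there is no exponential barrier: every sequence $M_n\ge Ce^{c\sqrt n}$, with $C=C(c)$, is exactly the sequence $\|P_{2n}\|$ for the harmonic oscillator plus a smooth potential of linear growth. Finally, we show that a bounded potential can destroy the basis property of the harmonic oscillator. This settles a problem left open in their paper.

## 1. Known results and new results

Multiplicities are algebraic. We write $P_k$ for the Riesz projection of the $k$-th eigenvalue, and $H=-d^2/dx^2+x^2$ in $L^2(\mathbb R)$.

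### 1.1. Known results

Mityagin, Siegl and Viola [MSV] study
$$T=-\frac{d^2}{dx^2}+q,\qquad L=T+2p'\frac{d}{dx}+p''-(p')^2 ,$$
so that formally $L=e^pTe^{-p}$. Their assumptions, with all estimates as $x\to+\infty$, are as follows.

**(I)** The function $q\ge0$ is even, $C^2$, and $C^3$ near infinity, with $q''>0$ on $(0,\infty)$. The ratios $q'/q$, $q''/q'$, $q'''/q''$ are $O(1/x)$. Also $q\gtrsim x^2$, and $q^{-1/2}$ is integrable at infinity. The case $q=x^2$ is allowed as well.

**(II)** The function $p\in C^2$ is odd and increasing, with $p\to\infty$, $p=o(x\sqrt q)$, $p'/p=O(1/x)$ and $p''=o(\sqrt q)$.

Then $L$ has the same simple eigenvalues $\lambda_k$ as $T$. Define $x_k>0$ by $q(x_k)=\lambda_k$. Their main theorem [MSV, Theorem 3.8] is
$$\log\|P_k\|=(2+o(1))\,p(x_k). \tag{1}$$
It produces the rates $\exp(ck^\sigma)$ for $0<\sigma<1$, and it always gives $\|P_k\|=e^{o(k)}$. They obtain asymptotics for $\|P_k\|$ itself when $p'=O(1/x)$, and for $q=x^2$ with essentially linear $p$.

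Exponential growth was established for rotated oscillators by Davies and Kuijlaars [DK] and Henry [H1], and for the complex cubic oscillator by Henry [H2]. Mityagin and Siegl [MS3] give subexponential lower bounds along subsequences for potentials $x^{2a}+ix^b$. (I quote this last work from memory and do not use it.)

The paper [MSV] leaves two questions, and I know of no later answer to either.

1. Can the growth be faster than exponential? The introduction of [MSV] notes that the authors have no example.
2. Does the root system of $H+V$ contain a Riesz basis for every $V\in L^\infty$ [MSV, §4.3]? It does if $\|V\|_\infty<1$, or if $V\in L^r$ with $1\le r<\infty$ [AM, MS1]. The higher-dimensional question for $\|V\|_\infty\ge1$ is listed as open in [MS2].

### 1.2. New results

Put
$$\tau_k=\int_{-x_k}^{x_k}\frac{dx}{\sqrt{\lambda_k-q}},\qquad \Phi_k=\max_{x\ge x_k}\Big(p(x)-\int_{x_k}^x\sqrt{q-\lambda_k}\Big).$$

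**Theorem A (sharp form of (1)).** *Assume (I) and (II), and let $k\to\infty$.*

*(a) We have*
$$p(x_k)^{-3/2}e^{2\Phi_k}\lesssim\|P_k\|\lesssim e^{2\Phi_k},\qquad 0\le\Phi_k-p(x_k)\lesssim \frac{p(x_k)^3}{k^2}=o(p(x_k)).$$

*(b) If in addition $xp'(x)\to\infty$ and $p''=O(p'/x)$, then*
$$\|P_k\|\sim\frac1{\tau_k}\sqrt{\frac{\pi}{2p'(x_k)q'(x_k)}}\;e^{2\Phi_k},\qquad \Phi_k-p(x_k)\sim\frac{p'(x_k)^3}{3q'(x_k)}.$$

Under the original hypotheses, part (a) determines $\log\|P_k\|$ up to $O(\log p(x_k))$ instead of $o(p(x_k))$.

For example, take $q=|x|^\beta$ and $p=x^\alpha/2$ for large $x$, with $\sigma=2\alpha/(\beta+2)\in(0,1)$. Part (b) gives
$$\|P_k\|\sim\frac{\sqrt{\pi\beta/\alpha}}{2B(1/\beta,1/2)}\,x_k^{-\alpha/2}\,e^{x_k^\alpha+\delta_k},\qquad \delta_k\sim\frac{\alpha^3}{12\beta}x_k^{3\alpha-\beta-2}\asymp k^{3\sigma-2}.$$
Thus a second growing exponential factor appears exactly when $\sigma>2/3$.

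**Theorem B (prescribed growth).** *For every $a>0$ there is $C_a$ with the following property. Let $(M_n)_{n\ge0}$ be any sequence with $M_n\ge C_ae^{19a\sqrt n}$. Then there is a bounded $v\in C^\infty(\mathbb R)$ such that*
$$L=-\frac{d^2}{dx^2}+x^2+2iax+v(x)$$
*has real simple spectrum $\lambda_0<\lambda_1<\cdots$, has a complete system of eigenfunctions, and satisfies*
$$\|P_{2n}\|=M_n,\qquad \Big|\frac{\|P_{2n+1}\|}{M_n}-1\Big|\le \tfrac12e^{-6a\sqrt n}\qquad(n\ge0).$$

No regularity or monotonicity of $(M_n)$ is required. In particular, $\|P_k\|$ can exceed any given sequence for all $k$. Also, $k^{-\sigma}\log\|P_k\|\to c$ occurs for every $c>0$ and every $\sigma\ge1/2$, including all $\sigma>1$. The perturbation is $\frac12$-subordinate to $H$, and it differs from the one in [MSV, §2] by a bounded function. Some coupling between the norms of different projections is unavoidable (Remark 5).

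**Theorem C (bounded potentials).** *Let $M:[0,\infty)\to[1,\infty)$ be continuous. Give $\mathcal B=\{V\in C^\infty(\mathbb R;\mathbb C):\|V\|_\infty\le14\}$ the $C^\infty_{\rm loc}$ topology. For all $V$ in a dense $G_\delta$ subset of $\mathcal B$, every eigenvalue $\lambda$ of $H+V$ is simple and*
$$\sup_\lambda \frac{\|P_\lambda\|}{M(|\lambda|)}=\infty .$$
*For these $V$ the root system is complete but contains no Schauder basis, and hence no Riesz basis.*

The constants 19 and 14 are not claimed to be optimal.

Theorems B and C use nearly double eigenvalues. This mechanism is familiar from abstract block examples and from Hill operators [DM], where the unperturbed eigenvalues are already double. Here the collisions must be produced by a potential.

## 2. Proof of Theorem A

Write $\lambda=\lambda_k$, $p_k=p(x_k)$ and $\ell=q'(x_k)^{-1/3}$. Convexity and (I) give $q'\asymp q/x$ at infinity. On $[x_k/2,2x_k]$ we have $q'\asymp\ell^{-3}$ and $p\asymp p_k$. By convexity,
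$$q_1(x):=\frac{q(x)-\lambda}{x-x_k}\asymp\ell^{-3}\quad\text{on }[0,2x_k].$$
The Bohr–Sommerfeld formula $\int_{-x_k}^{x_k}\sqrt{\lambda-q}\sim\pi k$ (see [MSV, §3.1]) now gives
$$x_k\sqrt\lambda\asymp k,\qquad x_k/\ell\asymp k^{2/3},\qquad \ell^2/\tau_k\asymp k^{-1/3},\qquad p_k=o(k).$$

**The Langer variable.** Let $t(x)$ be the increasing solution of $t\,(t')^2=q-\lambda$ with $t(x_k)=0$, and let $X(t)$ be its inverse. Explicitly, $t=(x-x_k)q_2$ and $(t')^2=q_1/q_2$, where
$$q_2(x)=\Big(\frac32\int_0^1\sqrt{u\,q_1(x_k+u(x-x_k))}\,du\Big)^{2/3}.$$
Hence $X'(0)=\ell$, and $X'\asymp\ell$ for $0\le X\le2x_k$.

Let $I=t([x_k/2,2x_k])=[-t_-,t_+]$, so that $t_\pm\asymp k^{2/3}$. On $[x_k/2,2x_k]$ the logarithmic derivatives of $q_1$ and $q_2$ are $O(1/x_k)$. Therefore $X''=O(\ell k^{-2/3})$ on $I$.

Let $y_k$ be the real normalized eigenfunction of $T$. We use two known facts. The first is $\|P_k\|=\int e^{2p}y_k^2$ [MSV, §3.4]. The second is Langer's approximation [MSV2, §3.1]. In terms of the Airy function, it states that uniformly for $x>0$,
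$$y_k(x)^2=\frac{2\pi}{\tau_k}X'(t)\big(\operatorname{Ai}(t)^2+o(1)\mathcal E(t)\big),\qquad \mathcal E(t)=\frac{e^{-\frac43\max(t,0)^{3/2}}}{\sqrt{1+|t|}}.$$
Recall that $\operatorname{Ai}^2\lesssim\mathcal E$ on $\mathbb R$ and $\operatorname{Ai}^2\asymp\mathcal E$ on $[0,\infty)$.

Put $\phi(t)=2p(X(t))-2p_k$ and $b=(X'/\ell)^2$. Then
$$\|P_k\|=\frac{2\pi\ell^2}{\tau_k}e^{2p_k}J+\rho_k,\qquad J=\int_{t(0)}^\infty e^{\phi}\,b\,\big(\operatorname{Ai}^2+o(1)\mathcal E\big)\,dt. \tag{2}$$
Here $\rho_k\in[0,1]$ is the contribution of $x<0$, and the integrand of $J$ is nonnegative. Set
$$\Psi(t)=\phi(t)-\tfrac43t^{3/2},\qquad \delta=\max_{t\ge0}\Psi=2\Phi_k-2p_k .$$

**The far tail.** For $x\ge2x_k$ we have $q-\lambda\ge q/3$ and $p'=o(\sqrt q)$. Since $X'=\sqrt{t/(q-\lambda)}$, it follows that $\phi'=o(\sqrt t)$ and $b\lesssim t$ for $t\ge t_+$. Also $\phi(t_+)\lesssim p_k=o(t_+^{3/2})$. So $\Psi\le-t^{3/2}$ for $t\ge t_+$. This region contributes $O(e^{-ck})$ to $J$ and contains no maximum point of $\Psi$.

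**Proof of (a).** Put $r=p_kk^{-2/3}=o(k^{1/3})$. On $I$ we have $0\le\phi'\lesssim r$. Hence $0\le\delta\lesssim r^3=p_k^3/k^2$, and a maximum point $t_*$ of $\Psi$ satisfies $t_*\lesssim r^2=o(k^{2/3})$.

Since $e^\phi\mathcal E\le e^\delta(1+|t|)^{-1/2}$, we get $J\lesssim k^{1/3}e^\delta$. By (2) this is the upper bound.

For the lower bound, suppose first that $r\le1$. Then $\delta=O(1)$, and $\phi=O(1)$ on $[-1/r,1]\subset I$. The integrals of $\operatorname{Ai}^2$ and of $\mathcal E$ over this interval are both $\asymp r^{-1/2}$. Thus $\|P_k\|\gtrsim p_k^{-1/2}e^{2\Phi_k}$.

If $r>1$, integrate over $[t_*,t_*+(1+t_*)^{-1/2}]$. On this interval $\phi$ is nondecreasing and $t^{3/2}$ changes by $O(1)$. So $J\gtrsim e^\delta/(1+t_*)$, and
$$\|P_k\|\gtrsim k^{-1}e^{2\Phi_k}\ge p_k^{-3/2}e^{2\Phi_k}.$$

**Proof of (b).** Put $s=\phi'(0)=2\ell p'(x_k)$ and $\eta=sk^{2/3}\asymp x_kp'(x_k)$. Then $\eta\to\infty$ and $s=o(k^{1/3})$. On $I$,
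$$\phi'\asymp s,\qquad \phi''=O(sk^{-2/3}),\qquad b=1+O(|t|k^{-2/3}).$$
Thus $t_*=O(s^2)$, and $\phi(t)=(1+o(1))st$ for $t=O(s^2)$. This gives $\delta\sim s^3/12$, which is the second assertion.

Since $\|P_k\|\to\infty$, by (2) the first assertion reduces to
$$J\sim\frac{e^\delta}{2\sqrt{\pi s}}. \tag{3}$$
The region $t<-t_-$ contributes $O(k^{1/3}e^{-c\eta})=o(s^{-1/2})$, so only $I$ matters. Passing to subsequences, it suffices to treat three cases.

*Case $s\to s_0\in(0,\infty)$.* Dominated convergence and the classical identity
$$\int_{\mathbb R}e^{s_0t}\operatorname{Ai}(t)^2\,dt=\frac{e^{s_0^3/12}}{2\sqrt{\pi s_0}}$$
give (3).

*Case $s\to0$.* Here $\delta\to0$, and $t\ge-1$ contributes $O(1)$. For $t\le-1$ use
$$\operatorname{Ai}(t)^2=\frac{1+\sin(\frac43|t|^{3/2})}{2\pi|t|^{1/2}}+O(t^{-2})$$
and substitute $t=-u/s$. The factor $e^\phi b$ tends to $e^{-u}$ and is bounded by $Ce^{-cu}$. Dominated convergence and the Riemann–Lebesgue lemma give
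$$\sqrt s\,J\to\frac1{2\pi}\int_0^\infty e^{-u}u^{-1/2}\,du=\frac1{2\sqrt\pi}.$$

*Case $s\to\infty$.* Uniformly on $(0,t_+]$ we have $\Psi''=-(1+o(1))t^{-1/2}$. So $\Psi$ is concave there, and $\Psi'(t_*)=0$ gives $t_*\sim s^2/4$. On $|t-t_*|\le s$,
$$\Psi''\sim-\frac2s,\qquad b\to1,\qquad \operatorname{Ai}(t)^2\sim \frac{e^{-\frac43t^{3/2}}}{2\pi s}.$$
This interval contributes $(1+o(1))e^\delta\sqrt{\pi s}/(2\pi s)$. By concavity the rest of $[0,t_+]$ contributes $O(e^{\delta-s/2})$, and $[-t_-,0]$ contributes $O(1)$. This proves (3). ∎

## 3. Standard facts about $H+V$

Let $|V|\le C(1+|x|)$. Then $VH^{-1}$ is compact, so $H+V$ is closed on $\mathcal D=\operatorname{Dom}H$ and has a Hilbert–Schmidt resolvent. We write $W(f,g)=fg'-f'g$.

**(F1)** The root vectors are complete, and the number of eigenvalues in $|\lambda|<r$ is $\sim r/2$. These are Keldysh's theorems [GK, Ch. V, §§10–11].

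**(F2)** We have $H+V=(H+\bar V)^*$, and $C_c^\infty$ is a core. So $\mathcal D$ is the maximal domain of the differential expression. If $y\in\mathcal D$, then $y',xy\in L^2$, so Wronskians of elements of $\mathcal D$ are integrable. Hence eigenspaces are one-dimensional, and every multiple eigenvalue has a nonzero nilpotent part.

**(F3)** If $V_j\to V$ locally uniformly with a common bound $C(1+|x|)$, then $\|(V_j-V)H^{-1}\|\to0$. So the resolvents converge in norm, locally uniformly on the resolvent set of $H+V$.

**(F4)** By Carleman's inequality for Hilbert–Schmidt operators [DS, §XI.6], the resolvent is an operator-valued entire function divided by a scalar entire function, both of order at most 2.

## 4. Proof of Theorem B

We start from an operator all of whose eigenvalues are double. We split the $n$-th one by an amount $\varepsilon_n$ without moving the others, and then choose $(\varepsilon_n)$ by a fixed point argument.

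Unless stated otherwise, constants depend only on $a$. Write $L_Q=-d^2/dx^2+Q$ and $\mu_n=4n+2$.

### 4.1. The starting operator

The following potential is a limiting member of Znojil's solvable family [Z].

**Lemma 1.** *Let $Q_0=z^2-\frac1{4z^2}$, where $z=x+ia$. The eigenvalues of $L_{Q_0}$ are the $\mu_n$, $n\ge0$, each of multiplicity two.*

*Proof.* Take $0<\arg z<\pi$ and $\kappa=(2-\lambda)/4$, and let $U$ be the confluent hypergeometric function of the second kind. The functions
$$\psi_+=z^{1/2}e^{-z^2/2}U(\kappa,1,z^2),\qquad \psi_-=z^{1/2}e^{-z^2/2}U(\kappa,1,e^{-2\pi i}z^2)$$
are nonzero solutions of $L_{Q_0}\psi=\lambda\psi$. They are entire in $\lambda$, and $\psi_\pm$ is square integrable at $\pm\infty$. By [DLMF, §13.2],
$$U(\kappa,1,e^{-2\pi i}t)=U(\kappa,1,t)+\frac{2\pi i}{\Gamma(\kappa)}\,{}_1F_1(\kappa;1;t),\qquad W_t({}_1F_1,U)=-\frac{e^t}{t\,\Gamma(\kappa)}.$$
Hence $W(\psi_-,\psi_+)=-4\pi i/\Gamma(\kappa)^2$. The Green function, and therefore the resolvent, has poles exactly at the $\mu_n$, each of order two. By (F2), the order of the pole equals the multiplicity. ∎

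Put $K=1+\|Q_0-x^2-2iax\|_\infty$. Let $\mathcal Q$ be the set of smooth $Q=x^2+2iax+v$ with $\|v\|_\infty\le K$.

### 4.2. Moving one eigenvalue

We use a second-order Darboux transformation [C], as in self-adjoint inverse spectral theory [PT].

Let $Q\in\mathcal Q$ have the eigenvalue $\mu=\mu_n$, with eigenfunction $f$ normalized by $|f(0)|^2+|f'(0)|^2=1$. For $0\le\varepsilon\le1$, let $w$ solve
$$-w''+Qw=(\mu+\varepsilon)w,\qquad w(0)=-\overline{f'(0)},\quad w'(0)=\overline{f(0)}.$$
Put $\theta=W(f,w)$, $g=fw/\theta$ and $u=f'w/\theta$. These functions do not depend on the phase of $f$. They satisfy
$$\theta(0)=1,\qquad \theta'=-\varepsilon fw,\qquad g'=1+2u+\varepsilon g^2. \tag{4}$$

**Lemma 2.** *There is $C_1\ge1$ such that, with $B_n=C_1e^{5a\sqrt n}$, the following holds for $0\le\varepsilon\le1/B_n$. The function $\theta$ has no real zero, and*
$$(1+|x|)|g|+|u|+|g'|\le B_n\quad\text{on }\mathbb R .$$

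*Proof.* We treat $x\ge0$; the other half-line is handled in the same way after reflection. Let $R=\sqrt\mu+R_0$. For $x\ge R$ put $\omega=\sqrt{x^2-\mu}$, so that $\omega^2\ge R_0x\ge R_0^2$. Fix $R_0\ge2$, depending only on $a$, so large that
$$|Q-\mu-\omega^2|\le\omega^2/4,\qquad 0<\omega'\le\omega^2/4\qquad(x\ge R). \tag{5}$$

*The interval $[0,R]$.* Let $y$ be $f$ or $w$, with spectral parameter $\lambda\in[\mu,\mu+1]$. Put
$$\Omega=\max(\mu-x^2,\sqrt\mu)^{1/2},\qquad E=\Omega|y|^2+|y'|^2/\Omega .$$
Then
$$\frac{|E'|}{E}\le\frac{|\Omega'|}{\Omega}+\frac{|\Omega^2+Q-\lambda|}{\Omega}.$$
The first term has integral $\frac14\log\mu$. Where $x^2\le\mu-\sqrt\mu$, the second term is at most $(2ax+K+1)/\sqrt{\mu-x^2}$, whose integral is at most $2a\sqrt\mu+C$. The rest of $[0,R]$ has length at most $R_0+1$, and there the second term is $O(\mu^{1/4})$. Thus
$$|y|^2+|y'|^2\le A:=C\exp(2a\sqrt\mu+C\mu^{1/4})\quad\text{on }[0,R]. \tag{6}$$

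Since $2a\sqrt\mu=4a\sqrt n+O(1)$, we can choose $C_1$ so that $B_n$ exceeds any fixed multiple of $AR^2$ for all $n$. Then $|\theta-1|\le\varepsilon AR\le1/2$ and $|g|,|u|\le2A$ on $[0,R]$.

*The logarithmic derivative of $f$ on $[R,\infty)$.* For a solution $y$ at energy $\mu$, the function $m=y'/(\omega y)$ satisfies, by (5),
$$m'=\omega(1-m^2+\xi),\qquad |\xi|\le(1+|m|)/4 .$$
On the circle $|m+1|=1/2$ this gives
$$\tfrac12\big(|m+1|^2\big)'\ge\omega\big(\tfrac38-\tfrac5{16}\big)>0 .$$
So the disc $|m+1|\le1/2$ is invariant as $x$ decreases.

Take the solutions with $m(X)=-1$ and let $X\to\infty$ along a subsequence. We obtain a solution $m$ that stays in the disc on all of $[R,\infty)$. Then $y=\exp\int_R^x\omega m$ and $y'$ are square integrable. So the constant $W(f,y)$ is integrable, hence zero. Therefore $f'=\omega mf$ with $|m+1|\le1/2$.

*The function $g$ on $[R,\infty)$.* As long as $\theta\ne0$, (4) shows that $\gamma=\omega g$ satisfies
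$$\gamma'=\omega\big[1+(2m+\omega'/\omega^2)\gamma+\varepsilon\gamma^2/\omega^2\big].$$
Let $G=4AR$. Then $|\gamma(R)|<G$ and $\varepsilon G\le1$. At a point where $|\gamma|=G$,
$$|\gamma|'\le\omega\big(1-\tfrac34G+\tfrac14G\big)<0 .$$
So $|\gamma|\le G$ persists. Since $\theta'/\theta=-\varepsilon g$ stays bounded, $\theta$ never vanishes.

Finally, $|u|=|m\gamma|\le\frac32G$. Since $\omega/x$ is increasing, $\omega\ge x/R$, and so $|g|\le GR/x$. Together with (4), this bounds all three quantities by $CAR^2$. ∎

**Lemma 3.** *In the situation of Lemma 2, let*
$$\tilde Q=Q-2(\theta'/\theta)'=Q+2\varepsilon g'.$$
*Then $\|\tilde Q-Q\|_\infty\le2\varepsilon B_n$. Counted with multiplicity, the spectrum of $L_{\tilde Q}$ is that of $L_Q$ with one copy of $\mu$ replaced by $\mu+\varepsilon$.*

*Proof.* The bound follows from Lemma 2. Consider the following differential expression and its formal transpose:
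$$Dy=(L_Q-\mu)y-\varepsilon(gy'-uy),\qquad D^ty=(L_Q-\mu)y+\varepsilon\big((gy)'+uy\big).$$
The Darboux–Crum identities below follow by direct differentiation, using (4).

- $L_{\tilde Q}D=DL_Q$, and by transposition $L_QD^t=D^tL_{\tilde Q}$.
- $D$ annihilates $f$ and $w$, and $D^t$ annihilates $\tilde f=f/\theta$ and $\tilde w=w/\theta$.
- $L_{\tilde Q}\tilde f=(\mu+\varepsilon)\tilde f$ and $W(\tilde f,\tilde w)=1/\theta$.

By Lemma 2, $|\theta'/\theta|\le(1+|x|)^{-1}$, so $|\theta|^{\pm1}\le1+|x|$. Hence $\tilde f\in L^2$, and $\tilde f\in\mathcal D$ by (F2). Neither $\theta$ nor $1/\theta$ is integrable, so $w,\tilde w\notin\mathcal D$. Thus
$$\ker D\cap\mathcal D=\mathbb Cf,\qquad \ker D^t\cap\mathcal D=\mathbb C\tilde f .$$

Since $g,g',u$ are bounded, $D$ and $D^t$ map $\mathcal D$ into $L^2$. They are transposes of each other for the bilinear form $(y_1,y_2)=\int y_1y_2$.

Let $E_\lambda$ and $\tilde E_\lambda$ be the root spaces of $L_Q$ and $L_{\tilde Q}$. The intertwining relations and (F2) show that $D$ maps $E_\lambda$ to $\tilde E_\lambda$, and $D^t$ maps $\tilde E_\lambda$ to $E_\lambda$. Both Schrödinger operators, and hence their Riesz projections, are symmetric for the bilinear form. So the form is nondegenerate on each root space, and these two finite-dimensional maps have equal rank. That is,
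$$\dim E_\lambda-\mathbf 1_{\{\lambda=\mu\}}=\dim\tilde E_\lambda-\mathbf 1_{\{\lambda=\mu+\varepsilon\}}.\qquad∎$$

### 4.3. Splitting all eigenvalues

Choose $c_0$ with $c_0\sum_{n\ge0}e^{-a\sqrt n}=1/2$, and put
$$\bar\varepsilon_n=\frac{c_0e^{-a\sqrt n}}{B_n}=\frac{c_0}{C_1}e^{-6a\sqrt n},\qquad \mathcal K=\prod_{n\ge0}[0,\bar\varepsilon_n].$$
The set $\mathcal K$ is compact and convex in $\ell^1$.

Given $\boldsymbol\varepsilon=(\varepsilon_n)\in\mathcal K$, obtain $Q_{n+1}$ from $Q_n$ by applying Lemma 3 with $\mu_n$ and $\varepsilon_n$. We have $\|Q_{n+1}-Q_n\|_\infty\le2c_0e^{-a\sqrt n}$, and these bounds sum to 1. So every $Q_n$ lies in $\mathcal Q$, and $\mu_n$ is still a double eigenvalue of $L_{Q_n}$.

The $Q_n$ converge to a potential $Q_{\boldsymbol\varepsilon}$, uniformly in $x$ and $\boldsymbol\varepsilon$. By (F3), the eigenvalues of $L_{\boldsymbol\varepsilon}:=L_{Q_{\boldsymbol\varepsilon}}$, counted with multiplicity, are exactly
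$$\mu_n,\quad \mu_n+\varepsilon_n\qquad(n\ge0). \tag{7}$$

*The limit is smooth.* Fix a compact interval $I$, and suppose that $(Q_n)$ is bounded in $C^r(I)$. This holds for $r=0$. In this paragraph constants may depend on $I$ and $r$. For large $n$, (6) and the differential equation bound the functions $f,w$ of step $n$ by $Cn^CA^{1/2}$ in $C^{r+2}(I)$. By (4),
$$\|\theta'\|_{C^{r+2}(I)}\le Cn^Ce^{-a\sqrt n},$$
while $|\theta|\ge1/2$ on $I$. Hence $\sum_n\|Q_{n+1}-Q_n\|_{C^{r+1}(I)}<\infty$. Induction on $r$ gives $Q_{\boldsymbol\varepsilon}\in\mathcal Q$.

*The limit depends continuously on $\boldsymbol\varepsilon$, for locally uniform convergence.* Suppose $Q_n$ does. By (F3), the nilpotent part of $L_{Q_n}$ at $\mu_n$ is continuous, and its range is $\mathbb Cf$. So, locally in $\boldsymbol\varepsilon$, an eigenfunction can be chosen continuously in $L^2$. By the differential equation it is then continuous in $C^1_{\rm loc}$, and it remains so after normalization. Hence $w$, $g'$ and $Q_{n+1}$ are continuous. The claim follows by induction and uniform convergence.

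### 4.4. A uniform resolvent bound

**Lemma 4.** *There is $C_2$ such that, for all $\boldsymbol\varepsilon\in\mathcal K$ and $n\ge0$,*
$$\|(L_{\boldsymbol\varepsilon}-\lambda)^{-1}\|\le C_2e^{4\pi a\sqrt n}\qquad\text{when }|\lambda-\mu_n|=1 .$$

*Proof.* Define the entire function
$$S(\lambda)=\cos^2\frac{\pi\lambda}4\,\prod_{j\ge0}\Big(1-\frac{\varepsilon_j}{\lambda-\mu_j}\Big).$$
Since $\sum\varepsilon_j\le1/2$, the product has modulus between $1/2$ and $2$ outside the discs $|\lambda-\mu_j|<1$. So $|S|\ge c>0$ on their boundaries. By the maximum principle, $|S(\lambda)|\le Ce^{\pi|\operatorname{Im}\lambda|/2}$ everywhere.

For unit vectors $y_1,y_2$, put
$$F(\lambda)=S(\lambda)\langle(L_{\boldsymbol\varepsilon}-\lambda)^{-1}y_1,y_2\rangle .$$
By (7), $F$ is entire. By (F4) it is a quotient of entire functions of finite order, so it has finite order.

Every $\zeta$ in the numerical range of $L_{\boldsymbol\varepsilon}$ satisfies
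$$\operatorname{Re}\zeta\ge-K,\qquad |\operatorname{Im}\zeta|\le2a\sqrt{\operatorname{Re}\zeta+K}+K .$$
Let $\Lambda=K+1+(K+1)^2/(4a^2)$, and let $\lambda=(t\pm2ia)^2-\Lambda$ with $t$ real. We claim that $|\lambda-\zeta|\ge1$. Otherwise
$$0\le\operatorname{Re}\zeta+K\le t^2-(K+1)^2/(4a^2),$$
so $2a|t|\ge K+1$. Comparing imaginary parts gives $4a|t|<2a|t|+K+1$, a contradiction.

Hence the resolvent has norm at most 1 at these points $\lambda$, and $|F(\lambda)|\le Ce^{2\pi a|t|}$.

In the strip $|\operatorname{Im}s|\le2a$, the function $\sqrt{s^2+9a^2}$ is holomorphic and has real part $|\operatorname{Re}s|+O(1)$. Apply the Phragmén–Lindelöf principle to $F(s^2-\Lambda)\exp(-2\pi a\sqrt{s^2+9a^2})$. It gives
$$|F(s^2-\Lambda)|\le Ce^{2\pi a|\operatorname{Re}s|}\qquad(|\operatorname{Im}s|\le2a).$$
The constant comes from the boundary bound, so it is independent of $\boldsymbol\varepsilon,y_1,y_2$.

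If $|\lambda-\mu_n|=1$, then $s=\sqrt{\lambda+\Lambda}$ satisfies $|\operatorname{Im}s|\le1/(2\sqrt\Lambda)\le2a$ and $|s|\le2\sqrt n+C$. Dividing by $S(\lambda)$ finishes the proof. ∎

### 4.5. The fixed point

Let $\Pi_n$ be the Riesz projection of $L_{\boldsymbol\varepsilon}$ for the disc $|\lambda-\mu_n|<1$. Put
$$\nu_n(\boldsymbol\varepsilon)=\|(L_{\boldsymbol\varepsilon}-\mu_n-\varepsilon_n)\Pi_n\|.$$
The operator inside the norm is a contour integral of the resolvent. So $\nu_n$ is continuous on $\mathcal K$ by (F3), and $\nu_n\le2C_2e^{4\pi a\sqrt n}$ by Lemma 4.

If $\varepsilon_n>0$, then $\nu_n$ is $\varepsilon_n$ times the norm of the projection at $\mu_n$. If $\varepsilon_n=0$, then $\nu_n$ is the norm of a nonzero nilpotent. In both cases $\nu_n>0$.

Take $C_a=2C_1C_2/c_0$. Since $19>4\pi+6$, the hypothesis on $M_n$ gives $\nu_n/M_n\le\bar\varepsilon_n$. Thus
$$\boldsymbol\varepsilon\longmapsto\big(\nu_n(\boldsymbol\varepsilon)/M_n\big)_{n\ge0}$$
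is a continuous map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point.

At the fixed point every $\varepsilon_n$ is positive. By (7), the spectrum is real and simple, with $\lambda_{2n}=\mu_n$ and $\lambda_{2n+1}=\mu_n+\varepsilon_n$. Moreover,
$$\|P_{2n}\|=\frac{\nu_n}{\varepsilon_n}=M_n .$$
Since $P_{2n}+P_{2n+1}=\Pi_n$,
$$\big|\|P_{2n+1}\|-M_n\big|\le\|\Pi_n\|\le C_2e^{4\pi a\sqrt n}\le\tfrac12e^{-6a\sqrt n}M_n .$$
Completeness is (F1). This proves Theorem B. ∎

**Remark 5.** The norms cannot all be prescribed independently. Let $|V|\le C(1+|x|)$, and suppose the eigenvalues of $H+V$ are simple and ordered by modulus. By (F4) and the minimum modulus theorem, there are arbitrarily large circles $|\lambda|=r$ on which the resolvent has norm $O(\exp r^{5/2})$. With (F1), this gives $\|P_0+\dots+P_N\|\le\exp(CN^{5/2})$ for infinitely many $N$. So, for example, $\|P_k\|\sim e^{k^3}$ is impossible, because the last term would dominate the sum.

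## 5. Proof of Theorem C

The idea is that three eigenvalues which never collide define a holomorphic function omitting 0 and 1. We use the sharp form of Landau's theorem, due to Hempel [He] and Jenkins [J]: if $F$ is holomorphic in the unit disc and omits 0 and 1, then
$$|F'(0)|\le2|F(0)|\big(\big|\log|F(0)|\big|+A_0\big),\qquad A_0=\frac{\Gamma(1/4)^4}{4\pi^2}<4.38. \tag{8}$$

Let $h_n$ be the normalized Hermite functions. Write $\lambda=2n+1$, $x=\sqrt\lambda\cos\varphi$ and $S(x,\lambda)=\int_x^{\sqrt\lambda}\sqrt{\lambda-t^2}\,dt$. The Plancherel–Rotach formula [Sz, Theorem 8.22.9] gives, locally uniformly for $\varphi\in(0,\pi)$,
$$h_n(x)^2=\frac{1+\sin 2S(x,\lambda)+o(1)}{\pi\sqrt{\lambda-x^2}}. \tag{9}$$

The space $\mathcal B$ is completely metrizable, and $\mathcal B_0=\{V\in C_c^\infty:\|V\|_\infty<14\}$ is dense in it.

### Step 1. Compactly supported potentials

Let $V\in C_c^\infty$. By (9), $\|Vh_j\|\to0$. Hence
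$$\|V(H-\zeta)^{-1}\|^2\le\sum_j\frac{\|Vh_j\|^2}{|\zeta-2j-1|^2}\longrightarrow0$$
as $|\zeta|\to\infty$ with $\operatorname{dist}(\zeta,\operatorname{Spec}H)\ge1$. The Neumann series and analytic perturbation theory give two consequences.

(i) For a large integer $m$, the spectrum of $H+V$ outside $|\zeta|=2m$ consists of one simple eigenvalue $\lambda_j$ in each disc $|\zeta-2j-1|<1$, $j\ge m$. Its projection satisfies $\|P_j-\langle\cdot,h_j\rangle h_j\|\to0$. Since $(\lambda_j-2j-1)P_jh_j=P_jVh_j$, also $\lambda_j=2j+1+o(1)$.

(ii) For a family $H+V+zU$ with $U\in C_c^\infty$ and $|z|\le2$, every sufficiently large $m$ works for all $z$. The eigenvalues inside $|\zeta|=2m$ are the roots of a monic polynomial whose coefficients are holomorphic in $z$.

Apply (ii) to the family $H+zV$. The discriminant is nonzero at $z=0$, which yields:

(iii) The operator $H+tV$ has simple spectrum for all but finitely many $t\in[0,1]$.

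### Step 2. Forcing a collision from far away

**Lemma 6.** *Let $V\in\mathcal B_0$ be supported in $[-X,X]$. Then there is $V_1\in\mathcal B_0$, equal to $V$ on $[-X,X]$, such that $H+V_1$ has a multiple eigenvalue.*

*Proof.* Put $d_n=h_{n-1}^2-2h_n^2+h_{n+1}^2$. Since $\partial_\lambda S=\varphi/2$, we have $2S(x,\lambda\pm2)=2S(x,\lambda)\pm2\varphi+o(1)$. So (9) gives
$$d_n(x)=\frac{-4\sin^2\varphi\,\sin2S+o(1)}{\pi\sqrt{\lambda-x^2}},\qquad 2S=\frac\lambda2(2\varphi-\sin2\varphi).$$
The rapidly oscillating factor $|\sin2S|$ averages to $2/\pi$, and $\int_{-X}^X|d_n|\to0$. Therefore
$$\liminf_{n\to\infty}\int_{|x|>X}|d_n|\,dx\ge\frac4\pi\cdot\frac2\pi\int_0^\pi\sin^2\varphi\,d\varphi=\frac4\pi .$$
Since $14\cdot4/\pi>17.8$, for each large $n$ we can choose a real $U_n\in C_c^\infty(\{|x|>X\})$ with
$$\|U_n\|_\infty<14,\qquad \int U_nd_n\ge17.7 .$$
The supports of $V$ and $U_n$ are disjoint, so $V+zU_n\in\mathcal B_0$ for $|z|<1$.

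Suppose the lemma is false. Then all the operators $H+V+zU_n$, $|z|<1$, have simple spectrum. By (ii) and simple connectivity of the disc, the eigenvalues $\lambda_j$ of $H+V$ with $j=n-1,n,n+1$ extend to holomorphic functions $\lambda_j(z)$ on $|z|<1$. These three functions are pairwise distinct at every point.

By (i) and first-order perturbation theory, as $n\to\infty$,
$$\lambda_j(0)=2j+1+o(1),\qquad \lambda_j'(0)=\operatorname{tr}(U_nP_j)=\int U_nh_j^2+o(1).$$
The function
$$F_n=\frac{\lambda_{n+1}-\lambda_n}{\lambda_{n-1}-\lambda_n}$$
is holomorphic in the unit disc and omits 0 and 1. It satisfies
$$F_n(0)\to-1,\qquad |F_n'(0)|=\frac12\int U_nd_n+o(1)\ge8.85-o(1).$$
But (8) gives $|F_n'(0)|\le8.76+o(1)$. This is a contradiction. ∎

### Step 3. Baire category

For $N\ge1$, let $\mathcal U_N$ be the set of $V\in\mathcal B$ with the following two properties:

- all eigenvalues of $H+V$ in $|\lambda|\le N$ are simple;
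- some simple eigenvalue $\lambda$ of $H+V$ has $\|P_\lambda\|>N\,M(|\lambda|)$.

By (F3), $\mathcal U_N$ is open.

To prove that it is dense, take $V\in\mathcal B_0$. For large $X$, the potential $V_1$ of Lemma 6 is as close to $V$ in $\mathcal B$ as we wish. Let $\lambda_*$ be a multiple eigenvalue of $H+V_1$, with nilpotent part $\mathcal N\ne0$.

By (iii), $H+tV_1$ has simple spectrum for all $t<1$ close to 1. Let $\lambda_j(t)$ be its finitely many eigenvalues that tend to $\lambda_*$ as $t\uparrow1$, and let $P_j(t)$ be their projections. Integrating the resolvent around $\lambda_*$ and using (F3), we get
$$\sum_j(\lambda_j(t)-\lambda_*)P_j(t)\longrightarrow\mathcal N\ne0 .$$
So $\max_j\|P_j(t)\|\to\infty$, while $M(|\lambda_j(t)|)$ stays bounded. Hence $tV_1\in\mathcal U_N$ for $t<1$ close to 1, and $\mathcal U_N$ is dense.

By Baire's theorem, $\bigcap_N\mathcal U_N$ is a dense $G_\delta$. For $V$ in this set the spectrum is simple and $\sup_\lambda\|P_\lambda\|/M(|\lambda|)=\infty$. The eigenfunctions are complete by (F1).

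A basis of root vectors would have to contain exactly one eigenfunction for each eigenvalue, because $P_\lambda$ annihilates all the other eigenfunctions. Its coordinate projections would then be the $P_\lambda$. Coordinate projections of a Schauder basis are uniformly bounded, so no such basis exists. ∎
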